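\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\newcommand{\NN}{\mathbb N}
\newcommand{\CL}{\operatorname{CL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Conjugator length in doubles of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goffer, Mihaila and Osin, and independently Vandeputte, determined the conjugator length functions of finitely generated groups. We give a short proof of their theorem, in which every non-decreasing, at least linear function is realized by a double of the free group of rank two. The same argument reproves the theorem of Goffer, Mihaila and Osin that any two such functions are realized by commensurable groups.
\end{abstract}

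\section{Introduction}

The conjugator length function measures how far one may have to search for an element conjugating one given element of a group to another. It quantifies the conjugacy problem much as the Dehn function quantifies the word problem, and it invites two questions.
\begin{itemize}
\item[(a)] Which functions occur?
\item[(b)] How much can the function vary within a commensurability class?
\end{itemize}
For finitely generated groups, both questions were recently settled. The purpose of this paper is to give short proofs of the answers.

We write $\NN=\{1,2,\dots\}$, and $|\cdot|_X$ for word length with respect to a finite generating set $X$ of a group $G$.

\begin{defn}
If $g,h\in G$ are conjugate, $c_X(g,h)$ denotes the least value of $|\gamma|_X$ over all $\gamma\in G$ with $\gamma^{-1}g\gamma=h$. The \emph{conjugator length function} of $G$ is
\[
\CL_{G,X}(n)=\max\{c_X(g,h)\mid g,h \text{ are conjugate and } |g|_X+|h|_X\le n\}.
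\]
\end{defn}

\begin{defn}
Let $f,g\colon\NN\to\NN\cup\{0\}$. The notation $f\preccurlyeq g$ means that, for some $K,L\in\NN$, the inequality $f(n)\le Kg(Ln)$ holds for all $n$. We write $f\sim g$ if $f\preccurlyeq g\preccurlyeq f$, and call $f$ \emph{at least linear} if $n\preccurlyeq f(n)$.
\end{defn}

A change of generating set alters lengths by a bounded factor, so it preserves the $\sim$-class of $\CL_{G,X}$. We denote this class by $\CL_G$.

The invariant goes back to Brick and Corson \cite{BC}; see \cite{BRS} for a survey. Many functions have been realized by finitely presented groups, notably by Bridson and Riley \cite{BR} and by Gillis and Wagner \cite{GW}. For finitely generated groups, Vandeputte \cite{Van25} obtained a partial answer to (a). The full answer was found independently by Goffer, Mihaila and Osin \cite[Theorem 1.3]{GMO} and by Vandeputte \cite[Theorem A]{Van26}.

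\begin{thm}\label{Thm:main1}
Every conjugator length function $\CL_{G,X}$ is non-decreasing, and if it is unbounded, then it is at least linear. Every non-decreasing $f\colon\NN\to\NN\cup\{0\}$ that is bounded or at least linear satisfies $f\sim\CL_G$ for some finitely generated group $G$. For computable $f$, there is such a $G$ with a recursive presentation.
\end{thm}

Question (b) was answered in \cite[Theorem 1.4]{GMO}. Two groups are \emph{commensurable} if a finite index subgroup of one is isomorphic to a finite index subgroup of the other. Commensurable finitely generated groups are quasi-isometric.

\begin{thm}\label{Thm:main2}
Let $f,g\colon\NN\to\NN\cup\{0\}$ be non-decreasing and at least linear. Then $f\sim\CL_A$ and $g\sim\CL_B$ for some commensurable finitely generated groups $A$ and $B$.
\end{thm}

The proofs in \cite{GMO} develop a theory of bands in van Kampen diagrams, and then analyze annular diagrams over two different presentations. The proof in \cite{Van26} gives Theorem \ref{Thm:main1} only, though with solvable examples. It uses central products of quotients of Hall's groups, and relies on structural results from \cite{Van25} and on Sale's bound for conjugator length in lamplighter groups.

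Our group is the double $G=F*_C\bar F$ of the free group $F=F(x,z)$ along the subgroup
\[
C=\big\langle\, z^{f(i)}(x^iz^{-1})z^{-f(i)}\;\big|\; i\in\NN\,\big\rangle .
\]
The element $x^iz^{-1}$ has length $i+1$, but conjugating it into $C$ takes $f(i)$ letters, and this must be done before it can be conjugated into the other factor. One cancellation estimate in $F$ (Lemma \ref{Lem:cancel}) shows that there is no other source of long conjugators. Adjoining the involution that exchanges the factors removes this source as well, which leads to Theorem \ref{Thm:main2}. The only outside results we use are basic facts about free groups and trees.

Three ideas are taken from \cite{GMO}: conjugating the $i$-th generator of an edge group by $z^{f(i)}$; shortening conjugators in an extension of index two, which is inspired there by Collins and Miller \cite{CM}; and passing to direct products in Theorem \ref{Thm:main2}. Our extension $E$ is a pared-down version of the group $E$ in \cite[Section 5]{GMO}. Lemma \ref{Lem:cancel} is an argument about pieces in a Stallings graph \cite{St}, and Lemma \ref{Lem:hyp} is a quantitative form of the classical conjugacy theorem for amalgams \cite[Section IV.2]{LS}. What is new is the choice of the double, and the reduction of both upper bounds to two lemmas about $F$.

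Section \ref{sec:prel} collects the standard facts we need, and Section \ref{sec:C} contains the two lemmas. We realize the at least linear functions in Section \ref{sec:main1} and prove Theorem \ref{Thm:main2} in Section \ref{sec:main2}. The remaining, elementary parts of Theorem \ref{Thm:main1} are in Section \ref{sec:bounded}.

\section{Preliminaries}\label{sec:prel}

\paragraph{2.1. Notation.}
We identify elements of $F=F(x,z)$ with reduced words and write $|u|$ for their length. The symbol $\equiv$ denotes equality of words, so $u\equiv pq$ means that $u=pq$ without cancellation.

Every $v\in F$ has the form $v\equiv wv_0w^{-1}$ with $v_0$ cyclically reduced. If $u$ is conjugate to $v$, then every cyclic shift of $v_0$ equals $p^{-1}up$ for some prefix $p$ of $u$. In particular, $s^{-1}us=v$ for some $s\in F$ with $|s|\le|u|+|v|$.

\paragraph{2.2. Automorphisms of trees.}
Let $g$ be an automorphism of a tree and let $o$ be a vertex. Exactly one of the following holds (apply \cite[Section I.6.4]{Se} to the barycentric subdivision).
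\begin{itemize}
\item $g$ is \emph{elliptic}: it fixes a vertex or the midpoint of an edge. In this case it fixes the midpoint of the geodesic $[o,go]$.
\item $g$ is \emph{hyperbolic}: it preserves a unique line, its \emph{axis}, and translates it by some $\tau\in\NN$. In this case $[o,g^2o]$ meets the axis in a segment of length $2\tau$.
\end{itemize}

\section{A subgroup of the free group}\label{sec:C}

Let $f$ be non-decreasing and at least linear. If $n\le Kf(Ln)$ for all $n$, then $f(n)\le f(n)+2n\le(2K+1)f(Ln)$. Replacing $f(n)$ by $f(n)+2n$ therefore preserves the $\sim$-class, and it also preserves computability. So in Sections \ref{sec:C}--\ref{sec:main2} we assume that
\begin{equation}\label{Eq:f}
f(n)\ge 2n\quad\text{and}\quad f(n+1)\ge f(n)+2\qquad\text{for all } n\in\NN.
\end{equation}

\paragraph{3.1. The graph.}
Take a ray with vertices $0,1,2,\dots$ and an edge labeled $z$ from $k$ to $k+1$ for each $k$. For each $i\in\NN$, attach a directed arc $\alpha_i$ from $f(i)$ to $f(i)+1$, made of $i$ new edges labeled $x$. Call the resulting graph $\Gamma$. Paths may cross edges backwards, reading the inverse letter. The labels of closed paths at $0$ represent the elements of the subgroup
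\[
C=\langle c_1,c_2,\dots\rangle\le F,\qquad\text{where}\quad c_i=z^{f(i)}u_iz^{-f(i)},\quad u_i=x^iz^{-1}.
\]
By (\ref{Eq:f}), the arcs are pairwise disjoint. We record three properties of $\Gamma$.
\begin{itemize}
\item[($\Gamma1$)] No two edges with the same label start at the same vertex or end at the same vertex. Hence two paths with the same label coincide if they are at the same vertex at the same time. Also, the reduced word of each $c\in C$ labels a closed path at $0$.
\item[($\Gamma2$)] In a path labeled $z^{\pm1}x^{\pm i}z^{\pm1}$, with $i\in\NN$ and any signs, the part labeled $x^{\pm i}$ is the whole arc $\alpha_i^{\pm1}$. Indeed, this part runs along a single arc, has both ends on the ray, and has length $i$.
\item[($\Gamma3$)] The ray is geodesic, and each vertex of $\alpha_i$ is at distance at least $f(i)$ from $0$. Indeed, sending the interior vertices of every $\alpha_i$ to $f(i)$ and fixing the ray does not increase distances.
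\end{itemize}

\paragraph{3.2. Two estimates.}

\begin{lem}\label{Lem:cancel}
Suppose that $ca=a'c'$, where $c,c'\in C$, $a\in F$ and $a'\in F\setminus C$. Then $|c|\le4(|a|+|a'|)$.
\end{lem}

\begin{proof}
We may assume that $|c|>|a|+|a'|$. Then part of $c$ survives the free reduction of $(a')^{-1}ca=c'$, so
\[
c\equiv pqr,\qquad c'\equiv p'qr',\qquad\text{where}\quad |p|\le|a'|,\quad |r|\le|a|,\quad p'=(a')^{-1}p.
\]
Consider the closed paths at $0$ labeled $c$ and $c'$. If $q$ contained a subword $z^{\pm1}x^{\pm i}z^{\pm1}$, their subpaths labeled $q$ would coincide by ($\Gamma2$) and ($\Gamma1$). The paths labeled $p$ and $p'$ would then end at the same vertex, giving $a'=p(p')^{-1}\in C$. This is excluded, so $q\equiv x^jz^kx^l$ for some integers $j,k,l$.

Now look at the closed path labeled $c\equiv px^jz^kx^lr$. If $j\ne0$, then $x^j$ is read inside an arc $\alpha_i$ that is reached from $0$ by reading $p$. Thus $|j|\le i\le f(i)\le|p|$ by ($\Gamma3$). In the same way, $|l|\le|r|$. The subpath labeled $z^k$ is geodesic, so it is no longer than the rest of the closed path. Therefore
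\[
|c|\le2(|p|+|j|+|l|+|r|)\le4(|p|+|r|)\le4(|a|+|a'|).\qedhere
\]
\end{proof}

\begin{lem}\label{Lem:depth}
Suppose that $u,t\in F$ and $1\ne t^{-1}ut\in C$.
\begin{enumerate}
\item[(a)] There is $t_0\in F$ with $t_0^{-1}ut_0\in C$ and $|t_0|\le f(|u|)+|u|$.
\item[(b)] If $u=u_j$, then $|t|\ge f(j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $t^{-1}ut\equiv wvw^{-1}$ with $v$ cyclically reduced. By ($\Gamma1$), $w$ labels a path from $0$ to the initial vertex of a closed path $\lambda$ labeled $v$. No non-trivial power of $x$ or of $z$ labels a closed path, so $v$ involves both letters. Hence $v^2$ contains a subword $z^{\pm1}x^{\pm i}z^{\pm1}$ with $1\le i\le|v|\le|u|$. By ($\Gamma2$), $\lambda$ contains $\alpha_i$.

(a) Some cyclic shift of $v$ labels a closed path at the vertex $f(i)$. This shift equals $p^{-1}up$ for a prefix $p$ of $u$, and we take $t_0=pz^{-f(i)}$.

(b) Here $v$ is a cyclic shift of $x^jz^{-1}$, so $i=j$ and all vertices of $\lambda$ lie on $\alpha_j$. By ($\Gamma3$), $|w|\ge f(j)$. Since $2|w|+j+1=|t^{-1}u_jt|\le2|t|+j+1$, we get $|t|\ge f(j)$.
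\end{proof}

\section{Proof of Theorem \ref{Thm:main1}}\label{sec:main1}

Let $u\mapsto\bar u$ be an isomorphism from $F$ to a second copy $\bar F$, and set
\begin{equation}\label{Eq:G}
G=F*_C\bar F=\langle x,z,\bar x,\bar z\mid c_i=\bar c_i\ (i\in\NN)\rangle .
\end{equation}
This presentation is recursive if $f$ is computable. We will show that $\CL_G\sim f$.

Let $E=G\rtimes\langle b\mid b^2=1\rangle$, where $bub=\bar u$ for $u\in F$. Note that $b$ commutes with every element of $C$. Call the elements of $G$ \emph{even} and those of $Gb$ \emph{odd}. We write $|\cdot|$ for word length in $E$ with respect to $\{x,z,b\}$. For the generating set $Y=\{x,z,\bar x,\bar z\}$ of $G$, we have
\begin{equation}\label{Eq:Y}
|g|_Y\le|g|\le3|g|_Y\qquad(g\in G).
\end{equation}
There is a retraction $\rho\colon E\to F$ with $\rho(\bar u)=u$ and $\rho(b)=1$. It does not increase length, so on $F$ the notation $|\cdot|$ keeps its earlier meaning.

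The group $G$ acts on the Bass--Serre tree of (\ref{Eq:G}), whose vertex set is $G/F\sqcup G/\bar F$ and whose edge set is $G/C$ \cite[Section I.4.1]{Se}. The automorphism exchanging the two factors extends this action to $E$. Every edge joins a vertex in $G/F$ to one in $G/\bar F$; even elements preserve these two classes and odd elements exchange them. Let $o$ be the vertex $F$, and let $e$ be the oriented edge from $o$ to $bo$. In $E$, the stabilizer of $o$ is $F$, the stabilizer of $e$ is $C$, and the elements reversing $e$ form the coset $Cb$.

\begin{lem}\label{Lem:prefix}
Let $g\in E$. Each vertex of $[o,go]$ has the form $po$, and each edge of $[o,go]$, with either orientation, has the form $pe$, for some $p\in E$ with $|p|\le|g|$ and $|p^{-1}gp|\le|g|$.
\end{lem}

\begin{proof}
Let $p$ run through the prefixes of a shortest word for $g$. Both inequalities hold, since $p^{-1}gp$ is represented by a cyclic shift of this word. The vertices $po$ trace a walk from $o$ to $go$. The walk stands still at the letters $x^{\pm1},z^{\pm1}$, and at a letter $b$ following $p$ it crosses the edge $pe$, whose reverse is $pbe$. In a tree, any walk from $o$ to $go$ covers $[o,go]$.
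\end{proof}

\begin{lem}\label{Lem:hyp}
Let $g,h,\gamma\in E$ satisfy $\gamma^{-1}g\gamma=h$. If $g$ is hyperbolic, then $|g^m\gamma|\le18(|g|+|h|)$ for some integer $m$.
\end{lem}

\begin{proof}
The element $\gamma$ maps the axis of $h$ to the axis of $g$. Let $I_g$ be the intersection of $[o,g^2o]$ with the axis of $g$, and define $I_h$ likewise. Both segments have length $2\tau$, where $\tau$ is the translation length of $g$. Fix an interior vertex $\nu$ of $I_h$. As $I_g$ has $2\tau-1\ge\tau$ consecutive interior vertices, after replacing $\gamma$ by some $g^m\gamma$ we may assume that $\gamma\nu$ is one of them.

By Lemma \ref{Lem:prefix}, the two edges of $I_h$ starting at $\nu$ are $p_1e$ and $p_2e$ with $|p_k|\le2|h|$. Their images under $\gamma$ lie in $I_g$, so $\gamma p_ke=q_ke$ with $|q_k|\le2|g|$. Put
\[
c=q_1^{-1}\gamma p_1,\qquad c'=q_2^{-1}\gamma p_2,\qquad a=p_1^{-1}p_2,\qquad a'=q_1^{-1}q_2 .
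\]
Then $c$ and $c'$ fix $e$, so they lie in $C$. The elements $a$ and $a'$ fix $o$ but not $e$, so they lie in $F\setminus C$. Since $ca=a'c'$, Lemma \ref{Lem:cancel} gives $|c|\le16(|g|+|h|)$. Finally, $\gamma=q_1cp_1^{-1}$.
\end{proof}

\begin{lem}\label{Lem:ell}
If $g\in E$ is elliptic, there is $p\in E$ with $|p|\le|g|$ and $|p^{-1}gp|\le|g|$ such that $p^{-1}gp\in F$ if $g$ is even, and $p^{-1}gp\in Cb$ if $g$ is odd.
\end{lem}

\begin{proof}
The element $g$ fixes the midpoint of $[o,go]$. If $g$ is even, this segment has even length, so $g$ fixes one of its vertices. If $g$ is odd, the length is odd and $g$ reverses the middle edge. Write this vertex as $po$, or this edge as $pe$, using Lemma \ref{Lem:prefix}.
\end{proof}

\begin{lem}\label{Lem:odd}
If $u\in F$ commutes with an odd element $\sigma$, then $t^{-1}ut\in C$ for some $t\in F$ with $|t|\le|\sigma|$.
\end{lem}

\begin{proof}
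The element $u$ fixes the distinct vertices $o$ and $\sigma o$, and hence the first edge of $[o,\sigma o]$. By Lemma \ref{Lem:prefix}, this edge, oriented away from $o$, is $te$ with $|t|\le|\sigma|$. Then $t$ fixes $o$ and $t^{-1}ut$ fixes $e$.
\end{proof}

\begin{lem}[Upper bound]\label{Lem:UB}
$\CL_{G,Y}(n)\le9f(3n)$ for all $n\in\NN$.
\end{lem}

\begin{proof}
Let $g,h,\gamma\in G$ satisfy $\gamma^{-1}g\gamma=h\ne1$ and $|g|+|h|\le n$. By (\ref{Eq:Y}), it is enough to find an even element $\delta$ with $\delta^{-1}g\delta=h$ and $|\delta|\le9f(n)$. If $g$ is hyperbolic, the element $g^m\gamma$ from Lemma \ref{Lem:hyp} will do, because $18n\le9f(n)$.

Otherwise $g$ and $h$ are elliptic. Lemma \ref{Lem:ell} gives elements $u=p^{-1}gp$ and $v=q^{-1}hq$ of $F$ with $|p|+|q|\le n$ and $|u|+|v|\le n$. They are conjugate in $E$, and applying $\rho$ shows that they are conjugate in $F$. So $s^{-1}us=v$ for some $s\in F$ with $|s|\le n$. Thus $\delta_0=psq^{-1}$ conjugates $g$ to $h$, and $|\delta_0|\le2n$. If $\delta_0$ is even, we are done.

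If $\delta_0$ is odd, then $\delta_0\gamma^{-1}$ is an odd element commuting with $g$, so $u$ also commutes with an odd element. By Lemmas \ref{Lem:odd} and \ref{Lem:depth}(a), there is $t\in F$ with $t^{-1}ut\in C$ and $|t|\le f(n)+n$. Then $tbt^{-1}$ commutes with $u$. Hence $\delta=p(tbt^{-1})sq^{-1}$ is an even element conjugating $g$ to $h$, and $|\delta|\le2f(n)+4n+1\le9f(n)$.
\end{proof}

\begin{lem}[Lower bound]\label{Lem:LB}
$f(i)\le4\CL_{G,Y}(4i)$ for all $i\in\NN$.
\end{lem}

\begin{proof}
The relation $c_i=\bar c_i$ shows that $u_i$ and $\bar u_i=bu_ib$ are conjugate in $G$, and $|u_i|_Y+|\bar u_i|_Y\le2i+2\le4i$. If $\gamma\in G$ conjugates $u_i$ to $\bar u_i$, then $\gamma b$ is odd and commutes with $u_i$. Lemmas \ref{Lem:odd} and \ref{Lem:depth}(b) give $f(i)\le|\gamma b|\le3|\gamma|_Y+1$. Since $f(i)\ge2$, we have $\gamma\ne1$, and so $f(i)\le4|\gamma|_Y$.
\end{proof}

Thus $\CL_G\sim f$, which proves the realization statements of Theorem \ref{Thm:main1} for at least linear functions.

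\section{$\CL$ and extensions of index two}\label{sec:main2}

In $E$ there is no need to correct the parity of a conjugator, and the bound becomes linear.

\begin{lem}[Upper bound]\label{Lem:E}
$\CL_{E,\{x,z,b\}}(n)\le18n$ for all $n\in\NN$.
\end{lem}

\begin{proof}
Let $g,h\in E$ be conjugate, with $|g|+|h|\le n$. By Lemma \ref{Lem:hyp}, we may assume that they are elliptic. They have the same parity $\varepsilon\in\{0,1\}$, so Lemma \ref{Lem:ell} gives
\[
p^{-1}gp=ub^\varepsilon,\qquad q^{-1}hq=vb^\varepsilon,\qquad |p|+|q|\le n,
\]
where $u,v\in F$, and $u,v\in C$ if $\varepsilon=1$. Applying $\rho$, we see that $|u|+|v|\le n$ and that $u,v$ are conjugate in $F$. Choose $s\in F$ with $s^{-1}us=v$ and $|s|\le n$, taking $s=1$ if $u=1$.

If $\varepsilon=1$ and $u\ne1$, then $u^ms=sv^m$ for all $m$ while $|u^m|\to\infty$, so Lemma \ref{Lem:cancel} forces $s\in C$. Hence $s$ commutes with $b^\varepsilon$ in every case. It follows that $psq^{-1}$ conjugates $g$ to $h$, and its length is at most $2n$.
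\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main2}]
We may assume that both $f$ and $g$ satisfy (\ref{Eq:f}). Let $G_f\le E_f$ and $G_g\le E_g$ be the corresponding groups. As in \cite{GMO}, put
\[
A=G_f\times E_g,\qquad B=E_f\times G_g .
\]
Both contain $G_f\times G_g$ as a subgroup of index two. Generate each product by the union of the chosen generating sets of its factors. Lengths then add and conjugation is coordinatewise, so Lemmas \ref{Lem:UB} and \ref{Lem:E} give
\[
\CL_{G_f}(n)\le\CL_A(n)\le\CL_{G_f}(n)+\CL_{E_g}(n)\le9f(3n)+18n\le18f(3n).
\]
Together with Lemma \ref{Lem:LB}, this shows that $\CL_A\sim f$. By symmetry, $\CL_B\sim g$.
\end{proof}

\section{Bounded conjugator length}\label{sec:bounded}

The following dichotomy appears in both \cite{GMO} and \cite{Van26}, and the proof below is essentially theirs.

\begin{prop}\label{Prop:gap}
Let $H$ be a group with a finite generating set $X$. Either $\CL_{H,X}$ is bounded, or $\CL_{H,X}(4n)\ge n$ for all $n\in\NN$.
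\end{prop}

\begin{proof}
Suppose that every generator has a finite conjugacy class. Then the center of $H$, being the intersection of the centralizers of the generators, has finite index. Every conjugator can be replaced by its representative in a fixed finite transversal of the center, so $\CL_{H,X}$ is bounded.

Otherwise, some $y\in X$ has an infinite conjugacy class. Make this class a graph by joining $h$ to $s^{-1}hs$ for all $s\in X$. The graph is infinite, connected and locally finite, and its path metric is $c_X$. So for each $n$ there is a vertex $h$ with $c_X(y,h)=n$. Since $|y|_X+|h|_X\le2n+2\le4n$, the claim follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Thm:main1}]
Conjugator length functions are non-decreasing by definition, so Proposition \ref{Prop:gap} gives the first assertion. It remains to realize a bounded non-decreasing function $f$. If $f$ is identically zero, take the trivial group. If not, take the symmetric group $S_3$. Both $f$ and $\CL_{S_3}$ are then bounded and eventually positive, so they are equivalent. Both of these groups are finitely presented.
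\end{proof}

\end{document}
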